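\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{Vacuum Initial Data for black holes with exactly Isolated Horizons
of prescribed geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inner boundary conditions derived from Isolated Horizons place an excised
black hole in equilibrium at one instant. We prove that vacuum initial data can
enforce exact equilibrium during any prescribed interval of horizon time. A
metric and a rotation one-form on the sphere, with no symmetry or smallness
assumed, describe a future-trapped Isolated Horizon of positive surface gravity
arising from asymptotically flat vacuum data if and only if a certain principal
eigenvalue is positive. The boundary can be made outermost, with ADM mass
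arbitrarily close to the Penrose bound. We also show that vacuum data without
symmetries that are bounded by strictly stable future apparent horizons, at any
separation, are limits of data whose horizons are exactly isolated.
\end{abstract}

\maketitle

\section{Introduction}

Black hole initial data are often constructed on a slice with one spherical
inner boundary for each hole. The statement that the holes are in equilibrium
must then be translated into conditions at these boundaries. Here we ask which
horizons can be held in exact equilibrium for a finite time by asymptotically
flat vacuum data, and we construct the data.

Following Cook \cite{Cook}, Jaramillo, Gourgoulhon and Mena Marug\'an
\cite{JGM} derived inner boundary conditions for the Conformal Thin Sandwich
(CTS) equations from the Isolated Horizon (IH) formalism. Their result has three
limitations. The equilibrium is only instantaneous, the main derivation assumes
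an axisymmetric horizon, and the existence of solutions is left open. Dain,
Jaramillo and Krishnan \cite{DJK} proved existence for a related boundary
problem, again with instantaneous equilibrium. Apparent horizons of prescribed
geometry have since been constructed in time symmetry \cite{Smith,MS} and, with
rotation, in data that are allowed to contain matter \cite{Lin}.

We prove two results. Theorem 1 realizes every subextremal horizon geometry, in
vacuum, as an IH of any prescribed duration, with any mass above the Penrose
bound up to an arbitrarily small error. Theorem 2 converts given data, such as
those of a close binary in instantaneous equilibrium, into data with exact IHs.
Both rest on one device: we integrate the constraints outwards from a layer that
already contains the IH, so that this layer is never disturbed.

Sec.~II writes the constraints as radial evolution equations. Sec.~III collects
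the facts about IHs that we need. Sec.~IV states and proves the theorems, Sec.~V
compares them with earlier work, and Sec.~VI concludes. Calculations and energy
estimates are in the Appendix.

\section{Radial approach to Initial Data}

All fields are smooth, $G=1$, and $K_{ij}=-\frac12{\cal L}_n\gamma_{ij}$, with
$n$ the future unit normal of the slice $\Sigma$. Let a region of $\Sigma$ be
foliated by spheres $r={\rm constant}$, with outward unit normal $s$, metric $q$
and Gauss curvature $\cK$. The symbols $\nabla$, $\dv$ and $|\cdot|$ refer to
$q$, and $D_i$ refers to $\gamma$. We write
\begin{equation}
\gamma=N^2dr^2+q,\qquad \partial_rq=\vartheta q+2a,\qquad
-K=z\,s\otimes s+s\otimes\omega+\omega\otimes s+\frac p2\,q+\frac bN ,
\end{equation}
where $\omega$ is a one-form and $a$, $b$ are traceless symmetric tensors on the
spheres. The mean curvature of a sphere is $H=\vartheta/N$. With
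$\theta_\pm=H\pm p$, the expansions of $n+s$ and $n-s$ are $\theta_+$ and
$-\theta_-$. The rotation one-form of $n+s$ is $\omega$. We call
$(q,\omega,H,p)$ the {\it boundary data} of the sphere, which is {\it untrapped}
if $H>|p|$.

Define $2\mu=R+K^2-K_{ij}K^{ij}$, $J_i=D_iK-D^jK_{ij}$ and
$\mu_\pm=\mu\pm J_is^i$. Let $J_\parallel$ be the part of $J$ tangent to the
spheres. Then (see the Appendix)
\begin{align}
\mu_\pm&=\frac{M_\pm N-\partial_r\theta_\pm}{N}
-\theta_\pm\Big(\frac{3H\mp p}{4}\mp z\Big)-\frac{|a\pm b|^2}{2N^2},
\label{mu}\\
NJ_\parallel&=\partial_r\omega+\vartheta\omega+\dv b-\nabla(Nz)
+\tfrac12(p\nabla N-N\nabla p),\label{J}
\end{align}
where
\begin{equation}
M_\pm u=-\nabla^2u\pm2\,\omega\cdot\nabla u+(\cK\pm\dv\omega-|\omega|^2)\,u .
\end{equation}
The vacuum constraints are $\mu_\pm=0$ and $J_\parallel=0$.

Fix a function $c(r)>0$, define $\zeta$ by $z=\zeta/N+(c-\frac12)p$, and put
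\begin{equation}
Q_\pm=|a\pm b|^2+2N^2\mu_\pm .\label{Q}
\end{equation}
If $J_\parallel=0$, Eqs.~(\ref{mu}) and (\ref{J}) become
\begin{align}
\vartheta\,\partial_rN&=N^2\nabla^2N
-N^3\big[\cK-|\omega|^2+(c-\tfrac14)p^2\big]-\zeta N^2p
+N\big[\partial_r\vartheta+\tfrac34\vartheta^2+\tfrac14(Q_++Q_-)\big],
\nonumber\\
\partial_rp&=N\dv\omega+2\,\omega\cdot\nabla N-(1-c)\vartheta p
+N^{-1}\big[\vartheta\zeta-\tfrac14(Q_+-Q_-)\big],\label{sys}\\
\partial_r\omega&=cN\nabla p-(1-c)p\nabla N-\vartheta\omega
+\nabla\zeta-\dv b .\nonumber
\end{align}
The {\it free data} are $(q,b,\zeta)$ and the unknown is $U=(N,p,\omega)$. For
$\vartheta>0$ the first equation is parabolic, and the other two form a
symmetrizable hyperbolic system. This is a version of R\'acz's formulation
\cite{Racz}, which extends that of Bartnik \cite{Bartnik}. The idea of tying $z$
to $p$ is taken from Ref.~\cite{BFR}. We use the standard local theory of such
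systems \cite{VH,Racz}: a smooth initial value with $N>0$ determines a unique
smooth solution for increasing $r$, which continues as long as $U$ is bounded in
$H^4(S^2)$ and $N$ is bounded away from zero.

\section{Isolated Horizons}

\subsection{Definitions}

A Non-Expanding Horizon (NEH) in vacuum is a null hypersurface $\Delta$ with
spherical sections and zero expansion. It inherits a connection from space-time.
It is an IH, in the strong sense, if the flow of a null normal $\ell$ preserves
this connection \cite{ABL}. The surface gravity $\kappa$ of $\ell$ is then
constant. We say that an inner boundary $\cS$ {\it evolves into an IH of duration
$T$} if the future Cauchy development of the data has a smooth inner null
boundary issuing from $\cS$, and this boundary is an IH for a parameter time $T$
along every integral curve of $\ell$.

Rescaling a null normal by $e^f$ changes $\omega$ into $\omega+df$. Accordingly,
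a {\it horizon geometry} is a pair $(q,\omega)$ on $S^2$, with $\omega$ given
modulo exact forms.

We need one equation from Ref.~\cite{ABL}. Let $\partial_x$ be a null normal of a
NEH with constant surface gravity $\kappa'$. Then $q$ and the rotation one-form
$\omega'$ of $\partial_x$ are independent of $x$. The second fundamental form
$\Xi$ of the sections $x={\rm constant}$ along the ingoing null normal $k$, with
$k\cdot\partial_x=-1$, satisfies
\begin{equation}
\partial_x\Xi_{ab}+\kappa'\,\Xi_{ab}=\Xi^1_{ab}\equiv
\nabla_{(a}\omega'_{b)}+\omega'_a\omega'_b-\tfrac12\cK q_{ab}.\label{Xi}
\end{equation}
The quantities $\kappa'$, $q$, $\omega'$ and $\Xi$ determine the connection of
$\Delta$.

\subsection{Necessary boundary conditions}

The operators $M_+$ and $M_-$ are adjoint. They therefore have a common real
principal eigenvalue $\lambda$, with positive eigenfunctions $u_+$ and $u_-$
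\cite{AMS}. Under $\omega\to\omega+df$,
\begin{equation}
M_\pm\to e^{\pm f}M_\pm e^{\mp f},\label{gauge}
\end{equation}
so $\lambda$ depends only on the horizon geometry. We call the geometry {\it
subextremal} if $\lambda>0$. The choice $e^{2f}=u_-/u_+$ gives a representative
of $\omega$ for which
\begin{equation}
M_+\phi=M_-\phi=\lambda\phi,\qquad \phi=\sqrt{u_+u_-}.\label{common}
\end{equation}

Suppose that $\cS$ evolves into an IH, and write $\ell=\alpha(n+s)$ on $\cS$.
Here $\alpha$ is the lapse of a slicing adapted to $\ell$. Take
$\partial_x=\ell$ in Eq.~(\ref{Xi}). Then $\partial_x\Xi=0$,
$\omega'=\omega+d\ln\alpha$ and ${\rm tr}\,\Xi=-H/\alpha$, while
Eq.~(\ref{gauge}) gives ${\rm tr}\,\Xi^1=-\alpha^{-1}M_-\alpha$. Hence
\begin{equation}
\theta_+=0,\qquad M_-\alpha=\kappa H\qquad\mbox{on }\cS .\label{bc}
\end{equation}
These conditions are known \cite{ABL,GJ,J09}. We consider black hole horizons,
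for which $\kappa>0$ and the ingoing expansion is negative, that is, $H>0$.

In this case the second equation has a positive solution if and only if
$\lambda>0$ (compare Ref.~\cite{BF}). Necessity follows by integrating it against
$u_+$. If $\lambda>0$, the maximum principle for $\alpha/u_-$ and the Fredholm
alternative give a unique solution, which is positive.

Every strictly stable apparent horizon in vacuum is subextremal. Indeed, strict
stability means that $\partial_r\theta_+>0$ for some foliation, and
Eq.~(\ref{mu}) then gives $M_+N>0$.

\subsection{The space-time near the horizon}

Local space-times containing an IH are obtained from characteristic data
\cite{Lew}. We need the following version.

\medskip\noindent{\bf Lemma 1.} {\it Let $(q,\omega)$, a function $\phi>0$, and
constants $\kappa,T>0$ be given, and put $x_0=e^{-\kappa T}$. There is a vacuum
space-time $\{x_0\le x\le2,\ 0\le y\le y_0\}\times S^2$, with null coordinates
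$x$ and $y$, in which $\Delta=\{y=0\}$ is an IH with
$\ell=\kappa x\,\partial_x$. Every hypersurface $y=Y(x)$ with $Y'>0$ is
spacelike, and the following hold.

i) Where it meets $\Delta$, it induces $q$ and $\omega$, and
\begin{equation}
\theta_+=0,\qquad\theta_-=x\sqrt{Y'}\,M_-\phi,\qquad
\alpha=\tfrac12\kappa x\sqrt{Y'}\,\phi .\label{model}
\end{equation}

ii) If $Y(x_0)=0$, the boundary $x=x_0$ of any data containing the portion
$x_0\le x\le1$ evolves into an IH of duration $T$.

iii) If $M_\pm\phi>0$ and $y_0$ is small enough, its spheres of constant $x$ with
$y>0$ are untrapped.}

\medskip\noindent{\it Proof.} Luk's theorem \cite{Luk} states that smooth
characteristic data satisfying the constraints on two null hypersurfaces issuing
from a sphere have a smooth vacuum development in a one-sided neighborhood of the
whole of each truncated hypersurface. We apply it towards the past from the
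sphere $x=2$. On $\Delta$ we prescribe the constant metric $q$, with $x$ affine.
On the sphere we prescribe $\omega'=\omega+d\ln\phi$ and $\Xi=2\,\Xi^1$. On the
transverse hypersurface we take any local solution of the Raychaudhuri equation
with this initial second fundamental form.

Equation (\ref{Xi}) with $\kappa'=0$ gives $\Xi=x\,\Xi^1$. This tensor enters the
connection as $\Xi_{ab}\partial_x=\Xi^1_{ab}\,x\partial_x$. The connection is
thus invariant under dilations of $x$, and $\Delta$ is an IH.

The null coordinate $x$ increases to the future, and we let $y$ decrease. Define
$\Phi>0$ by $g^{-1}(dx,dy)=2/\Phi^2$. The gradient of $y$ is geodesic, so $\Phi$
is constant along the generators of $\Delta$. We may multiply the values of $y$
on the transverse hypersurface by a positive function of the angles and solve the
eikonal equation again near the compact set $\Delta$. In this way we arrange
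$\Phi=\phi$ on $\Delta$.

Let $L$ and $\bar L$ be the null normals of the spheres with $Lx=\bar Ly=1$ and
$Ly=\bar Lx=0$. On $y=Y(x)$, with $r=x$,
\[
Ns=L+Y'\bar L,\qquad Nn=L-Y'\bar L,\qquad N=\Phi\sqrt{Y'},\qquad
\theta_+=\frac{2\theta_L}{N},\qquad\theta_-=\frac{2Y'\theta_{\bar L}}{N}.
\]
On $\Delta$ we have $\bar L=-\frac12\phi^2k$, so that
$\theta_{\bar L}=\frac12x\phi\,M_-\phi$. The rotation one-form of $n+s=2L/N$ is
$\omega'-d\ln\phi=\omega$. This proves {\it i)}.

Along past-directed causal curves $x$ does not increase and $y$ does not
decrease. The region $x\le1$, $0\le y\le Y(x)$ therefore lies in the domain of
dependence of the given portion, which proves {\it ii)}.

Finally, $\theta_+$ and the shear $(a+b)/N$ vanish on $\Delta$. Equation
(\ref{mu}), applied to a slice through any section $x={\rm constant}$, gives
$\partial_r\theta_+=M_+N$, that is, $\bar L\theta_L=\frac12\phi\,M_+\phi$. So
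$\theta_L$ and $\theta_{\bar L}$ are both positive for small $y>0$, which proves
{\it iii)}. \hfill$\Box$

\section{Construction of the Initial Data}

\noindent{\bf Theorem 1.} {\it Let $(q,\omega)$ be a subextremal horizon geometry
of area $A$. Let $\kappa,T,\varepsilon>0$ and $m>\sqrt{A/16\pi}$. There are
vacuum data on $\Sigma=[0,\infty)\times S^2$ with the following properties.

i) The boundary has geometry $(q,\omega)$ and $H>0$, and it evolves into an IH of
surface gravity $\kappa$ and duration $T$.

ii) The interior of $\Sigma$ is foliated by untrapped spheres.

iii) At infinity $\gamma_{ij}-\delta_{ij}=O(r^{-1})$ and $K_{ij}=O(r^{-2})$, each
derivative gaining a power of $r^{-1}$. The ADM energy and momentum satisfy
$|E-m|+|P|<\varepsilon$.

If $(q,\omega)$ is not subextremal, no vacuum data satisfy i).}

\medskip
The last assertion was proved in Sec.~III.B. Property {\it ii)} makes the
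boundary the outermost apparent horizon, since any other closed surface has
$\theta_\pm>0$ where it touches the outermost leaf that it meets.

\medskip\noindent{\bf Theorem 2.} {\it Let $(\Sigma,\gamma,K)$ be connected
vacuum data that admit no Killing initial data. Suppose that $\partial\Sigma$
consists of finitely many spheres, on each of which $H>0$ and Eq.~(\ref{bc})
holds with $\alpha,\kappa>0$. Given $T>0$ and an integer $k$, there is a sequence
of vacuum data on $\Sigma$ with the following properties.

i) They have the same boundary data as $(\gamma,K)$ and equal $(\gamma,K)$
outside a fixed compact set.

ii) They converge to $(\gamma,K)$ in $C^k$ on compact subsets of the interior.

iii) Each boundary sphere evolves into an IH of surface gravity $\kappa$ and
duration $T$, with $\ell=\alpha(n+s)$ initially.}

\medskip
To prove Theorem 1, we join the layer of Lemma 1 to a large round sphere by
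auxiliary data that contain matter. We then replace the matter by gravitational
waves and integrate to infinity. We begin with the replacement step, which also
underlies Theorem 2.

\subsection{Replacing matter by gravitational waves}

In this subsection, a sequence of fields on $[0,r_1]\times S^2$ is called bounded
(or convergent) if it is so in $C^k(S^2)$ for every $k$, uniformly in $r$. We
write Eq.~(\ref{sys}) as
\begin{equation}
\partial_rU={\cal F}_{q,\vartheta}(U)+f\cdot G(U),\qquad
f\cdot G(U)=(f_1N+f_2N^2p,\ f_3/N,\ f_4),\label{abs}
\end{equation}
where
\[
f_1=\frac{\partial_r\vartheta+\frac34\vartheta^2+\frac14(Q_++Q_-)}{\vartheta},
\qquad f_2=-\frac\zeta\vartheta,\qquad
f_3=\vartheta\zeta-\frac{Q_+-Q_-}4,\qquad f_4=\nabla\zeta-\dv b .
\]
The solution is sensitive only to radial averages of $f$, in the following sense.
The proof is in the Appendix.

\medskip\noindent{\bf Lemma 2.} {\it Let $U$ solve Eq.~(\ref{abs}) on $[0,r_1]$
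with $N,\vartheta>0$. Suppose that $q_\nu\to q$ and
$\vartheta_\nu\to\vartheta$, that $\partial_rq_\nu$ and $f_\nu$ are bounded, and
that $\int_0^r(f_\nu-f)\,dr'\to0$. Then, for large $\nu$, the solution $U_\nu$
with coefficients $(q_\nu,\vartheta_\nu,f_\nu)$ and initial value $U(0)$ exists
on $[0,r_1]$, and $U_\nu\to U$.}

\medskip\noindent{\bf Lemma 3.} {\it Consider background data on
$[0,r_1]\times S^2$ with $H>0$ and $J_\parallel=0$. Assume that $\mu_+$ and
$\mu_-$ are either both positive or both identically zero. Consider also a vacuum
collar with the same boundary data at $r=0$. Then there is a sequence of vacuum
data on $[0,r_1]\times S^2$, each equal to the collar near $r=0$, whose fields
$(q,N,H,p,\omega)$ converge to those of the background. Their free data equal
those of the background near $r_1$, and for all $r\ge2/\nu$ if $\mu_\pm=0$.}

\medskip\noindent{\it Proof.} {\it a) Matching to the collar.} Foliate the collar
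so that its $N$ agrees with that of the background at $r=0$. Then $q$,
$\vartheta$ and $U$ agree there. Let $\xi_\nu(r)=\xi(\nu r)$ be a cutoff equal to
$1$ for $r\le1/\nu$ and to $0$ for $r\ge2/\nu$. Marking collar quantities with a
hat, put $q_\nu=q+\xi_\nu(\hat q-q)$ on $[0,2/\nu]$. Interpolate $\zeta$ and $b$
in the same way, and take the $q_\nu$-traceless part of the latter.

We have $\hat q-q=O(r)$. Since $\hat\vartheta=\vartheta$ at $r=0$, we also have
${\rm tr}_q(\hat q-q)=O(r^2)$. Therefore
\[
\partial_r^{\,j}\ln(\det q_\nu/\det q)=O(\nu^{j-2}),\qquad j=0,1,2 .
\]
So $\vartheta_\nu\to\vartheta$, while $\partial_rq_\nu$,
$\partial_r\vartheta_\nu$ and the vacuum coefficients $f_\nu$ are bounded. This
interval contributes $O(1/\nu)$ to $\int(f_\nu-f)$. If $\mu_\pm=0$, we make no
other change.

{\it b) Oscillations.} Suppose that $\mu_\pm>0$. Choose finitely many
$q$-traceless symmetric tensors $e_1,e_2,\dots$ with $\sum_j|e_j|^2=1$. They are
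obtained by projecting and normalizing a family that spans the symmetric tensors
at every point. Let $\chi_\nu(r)$ vanish within $\nu^{-1/2}$ of the endpoints and
equal $1$ at distances above $2\nu^{-1/2}$, with $\chi_\nu'=O(\nu^{1/2})$. Define
\begin{gather*}
B_+=\chi_\nu N\sqrt{\mu_+}\sum_j\cos(j\nu r)\,e_j,\qquad
B_-=\chi_\nu N\sqrt{\mu_-}\sum_j\sin(j\nu r)\,e_j,\\
X=\chi_\nu N\sum_j
\frac{\sqrt{\mu_+}\sin(j\nu r)-\sqrt{\mu_-}\cos(j\nu r)}{j\nu}\,e_j .
\end{gather*}
For $r\ge2/\nu$, put $q_\nu=q\,e^{2X}$, with $X$ viewed as an endomorphism. Put
$\zeta_\nu=\zeta$, and let $b_\nu$ be the $q_\nu$-traceless part of $b+B_+-B_-$.

Since $X$ is traceless, $\vartheta_\nu=\vartheta$. Since $X=O(\nu^{-1})$ and
$\partial_rX=B_++B_-+O(\nu^{-1/2})$,
\[
|a_\nu\pm b_\nu|^2_{q_\nu}=|a\pm b+2B_\pm|^2+o(1),\qquad
\dv_{q_\nu}b_\nu=\dv(b+B_+-B_-)+o(1).
\]
Where $\chi_\nu=1$, the averages of the right-hand sides over the phase $\nu r$
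are $|a\pm b|^2+2N^2\mu_\pm$ and $\dv b$. By Eq.~(\ref{Q}), these are the
background values. On this set, $f_\nu-f$ is thus $o(1)$ plus a finite sum of
fixed smooth fields times sines and cosines of nonzero multiples of $\nu r$. Its
integrals tend to zero by integration by parts. The remaining set has length
$O(\nu^{-1/2})$, and $f_\nu$ is bounded there.

In both cases Lemma 2 gives vacuum solutions $U_\nu\to U$, so that also
$H_\nu=\vartheta_\nu/N_\nu\to H$. By uniqueness, they equal the collar for
$r\le1/\nu$. \hfill$\Box$

\subsection{The auxiliary data}

The next lemma is a variant of the collar constructions of Refs.~\cite{MS,Lin}.
We prove it in full, because Lemma 3 requires $J_\parallel$ to vanish exactly.
Here $\mathring q$ denotes a unit round metric.

\medskip\noindent{\bf Lemma 4.} {\it Let $(q_0,\omega_0,H_0,p_0)$ be untrapped
boundary data of area $A_0$, with $M_\pm\phi>0$ for some $\phi>0$. Let
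$m>\sqrt{A_0/16\pi}$ and $\rho_*>2m$. There are data on a compact shell with
these inner boundary data and with $H>|p|$, $J_\parallel=0$ and $\mu_\pm>0$.
Near the outer boundary $r=r_*$ they have $q=r^2\mathring q$ and $b=z=p=0$. On
it, $(r_*,N,\omega)$ is as close as desired to
$(\rho_*,(1-2m/\rho_*)^{-1/2},0)$ in any $C^k$ norm.}

\medskip\noindent{\it Proof.} {\it a) Bringing $H$ and $p$ to zero.} Let
$h(\tau)=e^{-\tau/(1-\tau)}$ on $[0,1)$ and $h=0$ for $\tau\ge1$, so that
$-h'\ge h\ge h^2$. For $0\le r\le\eta$ put
\[
N=\phi,\qquad a=b=z=0,\qquad (H,p)=h(r/\eta)\,(H_0,p_0).
\]
Determine $q$ from $\partial_rq=\phi Hq$, and $\omega$ from $J_\parallel=0$.
These are linear ordinary differential equations, and $q$ and $\omega$ change by
$O(\eta)$. So $M_\pm\phi$ stays positive for small $\eta$. Equation (\ref{mu})
reads
\[
\mu_\pm=\frac{M_\pm\phi}{\phi}
+(H_0\pm p_0)\Big[-\frac{h'}{\eta\phi}-h^2\,\frac{3H_0\mp p_0}{4}\Big],
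\]
which is positive for small $\eta$. We reach a pair $(q_1,\omega_1)$ of area less
than $16\pi m^2$, with $H$ and $p$ vanishing to all orders.

{\it b) A path to the round, non-rotating sphere.} We construct a path
$(q_\tau,\omega_\tau,\phi_\tau)$ with constant area form, together with symmetric
tensors $S_\tau$, such that
\begin{equation}
M_\pm\phi_\tau>0,\qquad\partial_\tau\omega_\tau=-\dv S_\tau .\label{path}
\end{equation}
It has three legs, with $S_\tau=0$ on the first and the third.

First, keep $\omega_1$ and $\phi$ fixed. Metrics without Killing vectors are
dense \cite{Ebin}. By a constant rescaling and Moser's theorem \cite{Moser},
there is such a metric $q_2$ arbitrarily close to $q_1$ and with the same area
form. Write $q_2=q_1e^{X}$, with $X$ small and traceless, and follow
$q_1e^{\tau X}$. The strict inequalities persist.

Second, keep $q_2$ and $\phi$ fixed and follow $\sigma\omega_1$, with
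$\sigma=1-\tau$ going from $1$ to $0$. The inequalities $M_\pm\phi>0$ amount to
\[
-\nabla^2\phi+\cK\phi-\sigma^2|\omega_1|^2\phi
>\sigma\,\phi^{-1}|\dv(\phi^2\omega_1)| ,
\]
and they persist as $\sigma$ decreases. The self-adjoint elliptic operator
$V\mapsto\dv({\cal L}_Vq_2)$ has the Killing vectors as its kernel, so it is
invertible. We take $S_\tau={\cal L}_Vq_2$ with $\dv S_\tau=\omega_1$. The
absence of symmetry is what allows the angular momentum to be removed here.

Third, with $\omega=0$, write $q_2=e^{2\psi}\mathring q$ and follow the metrics
$e^{2\sigma\psi}\mathring q$ \cite{MS} and the functions $\phi^\sigma$, with
$\sigma$ going from $1$ to $0$. Put
$I_\sigma=e^{2\sigma\psi}\phi^{-\sigma}M_\pm\phi^\sigma$. Then
\[
I_\sigma=\sigma I_1+(1-\sigma)+\sigma(1-\sigma)|d\ln\phi|^2_{\mathring q}>0 .
\]
Constant rescalings and Moser's diffeomorphisms keep the area form fixed without
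affecting this sign. The path ends at a round metric with $\omega=0$ and
$\phi=1$. We reparametrize each leg to be stationary near its endpoints, and
rescale $S_\tau$ accordingly.

{\it c) Following the path slowly.} Put $r=\eta+\Lambda\tau$, $N=\phi_\tau$ and
$p=0$, and define $b$ and $z$ by $b-Nzq=S_\tau/\Lambda$. Then $H=0$, and
Eqs.~(\ref{J}) and (\ref{path}) give $J_\parallel=0$. Equation (\ref{mu}) gives
$\mu_\pm=\phi_\tau^{-1}M_\pm\phi_\tau+O(\Lambda^{-2})$, which is positive for
large $\Lambda$.

{\it d) Spherical expansion.} Continue with $K=0$, $N=1$ and
$q=\rho(r)^2\mathring q$, for which $\rho^2\mu_\pm=1-\rho'^2-2\rho\rho''$. Let
$\rho$ leave its constant value smoothly, with $\rho'>0$. Shortly afterwards we
still have $\mu_\pm>0$, and $m_H\equiv\frac12\rho(1-\rho'^2)<\rho/2<m$. Since
$dm_H/d\rho=\frac12\rho^2\mu_\pm$, it suffices to continue $m_H(\rho)$ up to
$m_H(\rho_*)=m$ with positive derivative and with $m_H<\rho/2$. A straight
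segment with its initial corner smoothed does this.

{\it e) Making the spheres untrapped.} So far $H\ge|p|$, with strict inequality
at $r=0$. Multiply $q$ by $e^{2\delta r^2}$, keep $N$, $p$, $z$ and $b$, and
solve $J_\parallel=0$ again for $\omega$. This adds $4\delta r/N$ to $H$ and
preserves the inner boundary data. All fields change by $O(\delta)$, so
$\mu_\pm>0$ for small $\delta>0$. Finally, relabel the leaves so that $r$ is the
area radius near the outer boundary. \hfill$\Box$

\subsection{The asymptotic region}

For $r\ge r_*$ we choose
\begin{equation}
q=r^2\mathring q,\qquad b=\zeta=0,\qquad c=r_*/r .\label{free}
\end{equation}
The decay of $c$ is what produces the standard fall-off of $K$. With
$\varrho=r/r_*$, we write
\begin{equation}
N=1+\frac u\varrho,\qquad p=\frac{v}{r_*\varrho^2},\qquad
\omega=\frac{w}{\varrho^{3/2}} .\label{uvw}
\end{equation}
In the next lemma, proved in the Appendix, norms and the average
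$\langle\cdot\rangle$ refer to $\mathring q$.

\medskip\noindent{\bf Lemma 5.} {\it There are universal constants
$\epsilon_0,C>0$ with the following property. If the values $(u_*,v_*,w_*)$ at
$r_*$ have $H^4$ norm $\epsilon\le\epsilon_0$, then the vacuum solution of
Eq.~(\ref{sys}) exists for all $r\ge r_*$. Its spheres are untrapped, it has the
fall-off stated in Theorem 1, and}
\begin{equation}
|E-r_*\langle u_*\rangle|\le Cr_*\epsilon^2,\qquad
|P|\le Cr_*\|(v_*,w_*)\|_{L^2}.\label{EP}
\end{equation}

\subsection{A single black hole}

\noindent{\it Proof of Theorem 1.} Choose $\omega$ and $\phi$ as in
Eq.~(\ref{common}). In the space-time of Lemma 1, take the slice
$y=\delta(x-x_0)$ with $\delta>0$ small. Its portion $x\le1$ has property {\it
i)}, and its spheres other than the boundary are untrapped. On the sphere $x=1$,
the metric and the rotation one-form differ from $q$ and $\omega$ by
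$O(\delta)$. This sphere therefore has $M_\pm\phi>0$ and area less than
$16\pi m^2$.

Apply Lemma 4 to this sphere, with $\rho_*$ large. Choose $c>0$ on the resulting
shell with $c=r_*/r$ near $r_*$. Now apply Lemma 3, taking as collar the portion
$x\ge1$ of the slice. For large $\nu$ we obtain a vacuum shell with untrapped
leaves, which continues the portion $x\le1$ smoothly. Its free data join smoothly
to those of Eq.~(\ref{free}).

At $r_*$, the fields $v_*$, $w_*$ and $u_*-[(1-2m/\rho_*)^{-1/2}-1]$ can be made
as small as we wish once $\rho_*$ is fixed. Hence Lemma 5 applies, with
$\epsilon=O(m/\rho_*)$. By Eq.~(\ref{EP}), $E=m+O(m^2/\rho_*)$ and $P$ is as
small as we wish. Taking $\rho_*$ large enough proves {\it ii)} and {\it iii)}.
\hfill$\Box$

\medskip
Since $D_is^i=H>0$, no surface enclosing the boundary has area less than $A$. The
spacetime Penrose inequality for these data therefore reads
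$E^2-|P|^2\ge A/16\pi$. A proof of that inequality has been announced in
Ref.~\cite{Penrose}. We do not use it, but it implies that the range of $m$ in
Theorem 1 cannot be extended below $\sqrt{A/16\pi}$.

\subsection{Several black holes}

{\it a) Large separation.} Chru\'sciel, Corvino and Isenberg \cite{CCI} consider
finitely many vacuum ends with the fall-off of Theorem 1 and timelike
four-momenta. They merge them into a single vacuum end, which is a slice of Kerr
near infinity. Prescribed compact regions are preserved, and the total
four-momentum is arbitrarily close to the sum. Together with Theorem 1, this
shows that {\it any finite collection of subextremal geometries is realized by
IHs of prescribed durations in one asymptotically flat vacuum data set}. The
holes so obtained are far apart.

{\it b) Arbitrary separation.} Theorem 2 has no such restriction. Its proof uses
the local deformation theorem of Refs.~\cite{CS,CD} in the following form. Let
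vacuum data have no Killing initial data on a smooth, connected, relatively
compact domain $\Omega$. Let a sequence of data converge smoothly to them on
$\overline\Omega$, and violate the constraints only in a fixed compact subset of
$\Omega$. Then all but finitely many terms become vacuum after smooth corrections
that are supported in $\overline\Omega$ and tend to zero in a prescribed $C^k$
norm.

\medskip\noindent{\it Proof of Theorem 2.} At each boundary sphere, take as
background a Gaussian neighborhood $0\le r\le r_1$ on which $H>0$. Apply Lemma 1
with $\phi=2\alpha/\kappa$, and take as collar the slice $y=x-1$. By
Eqs.~(\ref{model}) and (\ref{bc}), it has $\theta_+=0$ and $\theta_-=2H$ at
$x=1$. The boundary data thus agree, and Lemma 3 applies with $\mu_\pm=0$.

The free data are unchanged for $r\ge2/\nu$. Equation (\ref{sys}) then shows that
all radial derivatives converge as well, on compact subsets of $r>0$. We
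interpolate back to $(\gamma,K)$ with a fixed cutoff in $r_1/2\le r\le r_1$. The
constraints now fail only in these shells.

Killing initial data on a connected domain are determined by a finite jet at one
point. Along an exhaustion of the interior of $\Sigma$ by connected domains, they
therefore form a decreasing sequence of finite-dimensional spaces. By hypothesis
this sequence ends at zero. So some domain $\Omega$ contains the shells, has
compact closure in the interior, and carries no Killing initial data. The
deformation theorem restores the constraints, and for large $\nu$ it does not
affect the layers $r\le1/\nu$.

Each layer contains a portion $1\le x\le1+\delta$ of the slice $y=x-1$. Replace
this portion by $y=Y(x)$, $x_0\le x\le1+\delta$, where
\[
Y'>0,\qquad Y(x_0)=0,\qquad Y'(x_0)=x_0^{-2},\qquad
Y=x-1\ \mbox{ for }x\ge1+\delta/2 .
\]
Identify the two portions by a diffeomorphism that is the identity near the outer
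edge and follows the generators of $\Delta$ at the boundary. By
Eq.~(\ref{model}), the boundary data and $\alpha$ are unchanged. By Lemma 1, the
duration is $T$. \hfill$\Box$

\medskip
If the last replacement is omitted, the horizons are still exactly isolated for a
positive time that depends on $\nu$. The metrics then converge uniformly up to
the boundary, and their first derivatives and the extrinsic curvatures remain
bounded.

\section{Relation to previous approaches}

\subsection{Quasi-equilibrium boundary conditions}

Consider the development of any of our data. Slice it near $\Delta$, starting
from $\Sigma$, so that $t=\kappa^{-1}\ln(x/x_0)$ on $\Delta$. Take the evolution
vector to be $\ell-W$ there, with $W$ tangent to the sections. Since $\Delta$ is
an IH, the relations derived in Ref.~\cite{JGM},
\[
\beta^i=\alpha s^i-W^i,\qquad\partial_tq_{ab}+{\cal L}_Wq_{ab}=0,\qquad
s^iD_i\alpha-\alpha K_{ij}s^is^j+{\cal L}_\ell\ln\alpha=\kappa ,
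\]
hold for all $0\le t\le T$, and not only at $t=0$. Extending $\alpha$ and
$\beta^i$ over $\Sigma$ defines, through the evolution equations, CTS free data
for which this boundary problem has a solution. Thus the free data that
Ref.~\cite{JGM} calls for, in order to reach equilibrium over a finite time,
exist for every subextremal geometry.

In the existence theorem of Ref.~\cite{DJK} the boundaries are umbilical, their
metric is controlled only up to a conformal factor, and the shear is made to
vanish at the initial instant. Reference \cite{J09} imposes the full IH structure
at that instant. Theorem 2 applies to any solution of these problems, or of those
in Refs.~\cite{Cook,JGM}, that has no symmetry and has strictly stable boundaries
with $H>0$. It shows that Eq.~(\ref{bc}) is the only essential condition. The
conditions on the two shears can be met by changing the data in a thin layer,
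with an arbitrarily small effect elsewhere.

\subsection{Horizons of prescribed geometry}

Characteristic constructions \cite{Lew} give IHs of general geometry, but only in
a local space-time. Gluing Kerr ends \cite{CD,CCI} gives asymptotically flat data
with exact IHs of Kerr geometry. Smith \cite{Smith} prescribed a general strictly
stable horizon in time symmetry, by means of the parabolic scalar curvature
equation. Mantoulidis and Schoen \cite{MS} reached the Penrose bound with
time-symmetric data of non-negative energy density.

The result closest to Theorem 1 is due to Lin \cite{Lin} (see also
Ref.~\cite{MW}), who reached the same bound for stable rotating apparent horizons
under the dominant energy condition. The value of the mass bound is therefore not
new. Theorem 1 shows that it is approached {\it in vacuum}, and by horizons that
remain {\it exactly isolated}. For example, an IH with the geometry of a rotating
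Kerr hole occurs in vacuum data whose ADM energy is smaller than the mass of that
Kerr hole.

The replacement of null dust by high-frequency waves goes back to Burnett
\cite{Burnett}. It was carried out for characteristic data by Luk and Rodnianski
\cite{LR}, and for small spacelike data by Touati \cite{Touati}. Lemma 3 adapts
the idea to Eq.~(\ref{sys}), where no smallness is needed and the inner layer is
preserved. The asymptotics of such radial systems were investigated in
Refs.~\cite{BFR,CR}. A different outward construction, with slow decay, is given
in Ref.~\cite{CK}.

\section{Conclusions}

We have shown that $\lambda>0$ is necessary and sufficient for a horizon geometry
to belong to a future-trapped IH with $\kappa>0$, of any duration, that evolves
from asymptotically flat vacuum data. We have also shown that, in the absence of
symmetries, the instantaneous conditions (\ref{bc}) with $H>0$ characterize the
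data that can be approximated, with fixed boundary data, by data with such
horizons.

These results concern the equilibrium of the horizon, not of the bulk. The
duration $T$ is measured by $\ell$, and large values are obtained by letting the
slice run close to $\Delta$. The data of Theorem 1 contain strong radiation
outside the isolated layer. We have not treated the marginal case $\lambda=0$,
nor existence and uniqueness for the CTS equations with free data fixed in
advance.

\appendix
\section{Technical details}

{\it a) Proof of Eqs.}~(\ref{mu}) {\it and} (\ref{J}). The Gauss equation and the
variation of the mean curvature give
\[
R=2\cK-\frac{2\nabla^2N}{N}-\frac{2\partial_rH}{N}-\frac32H^2-\frac{|a|^2}{N^2},
\]
while $K^2-K_{ij}K^{ij}=2zp+\frac12p^2-2|\omega|^2-|b|^2/N^2$. For the momentum
density we use $V^iD^jK_{ij}=D^j(K_{ij}V^i)-K_{ij}D^jV^i$. We also use
$D_is_j=\frac12Hq_{ij}+a_{ij}/N-s_i\nabla_j\ln N$, and $D_iV^i=N^{-1}\dv(NV)$ for
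tangential $V$. The choice $V=s$ gives
\[
J_is^i=-\frac{\partial_rp}{N}+H\Big(z-\frac p2\Big)
+\frac{\dv(N^2\omega)-a\cdot b}{N^2}.
\]
Adding this to $\mu$, or subtracting it, gives Eq.~(\ref{mu}). A tangential $V$
that commutes with $\partial_r$ shows that the tangential part of $-D^jK_{ij}$ is
\[
N^{-1}\big[\partial_r\omega+\vartheta\omega+\dv b+\tfrac12\nabla(Np)
-z\nabla N\big].
\]
Subtracting $\nabla(z+p)$ gives Eq.~(\ref{J}).

\medskip
{\it b) Proof of Lemma 2.} Put $F_\nu=\int_0^r(f_\nu-f)\,dr'$ and
$V_\nu=U+F_\nu\cdot G(U)$. Then $V_\nu\to U$, $V_\nu(0)=U(0)$, and
\[
\partial_rV_\nu={\cal F}_{q,\vartheta}(U)+f_\nu\cdot G(U)
+F_\nu\cdot\partial_rG(U)
={\cal F}_{q_\nu,\vartheta_\nu}(V_\nu)+f_\nu\cdot G(V_\nu)+{\cal R}_\nu ,
\]
where ${\cal R}_\nu\to0$ because $f_\nu$ is bounded. Let $Z=U_\nu-V_\nu$. For
$k\ge4$ define, using the metric $q_\nu$,
\[
{\cal E}=\|Z_N\|^2_{H^k}+c\,\|Z_p\|^2_{H^k}+\|Z_\omega\|^2_{H^k},\qquad
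{\cal D}=\|\nabla Z_N\|_{H^k}.
\]
As long as ${\cal E}$ is below a small fixed constant, $N_\nu\ge\frac12\min N$
and $U_\nu$ is bounded in $H^k$. Since $H^k(S^2)$ is an algebra,
\begin{align*}
\partial_rZ_N&=\vartheta_\nu^{-1}N_\nu^2\nabla^2Z_N+\cdots,\\
\partial_rZ_p&=N_\nu\dv Z_\omega+2\,\omega_\nu\cdot\nabla Z_N+\cdots,\\
\partial_rZ_\omega&=cN_\nu\nabla Z_p-(1-c)p_\nu\nabla Z_N+\cdots,
\end{align*}
where the omitted terms have $H^k$ norm at most
$C{\cal E}^{1/2}+\|{\cal R}_\nu\|_{H^k}$. Here and below, constants are
independent of $\nu$.

Differentiate up to $k$ times and integrate by parts. The parabolic term
contributes at most $-c_0{\cal D}^2+C{\cal E}^{1/2}{\cal D}+C{\cal E}$ to
${\cal E}'$, with $c_0>0$. The leading parts of $N_\nu\dv Z_\omega$ and
$cN_\nu\nabla Z_p$ combine into $cN_\nu$ times a divergence, so these terms
contribute at most $C{\cal E}$. The terms in $\nabla Z_N$ contribute at most
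$C{\cal E}^{1/2}{\cal D}$. The $r$-dependence of the norms contributes at most
$C{\cal E}$, because $\partial_rq_\nu$ is bounded. Absorbing ${\cal D}$, we get
\[
{\cal E}'\le C{\cal E}+C\|{\cal R}_\nu\|^2_{H^k},\qquad{\cal E}(0)=0 .
\]
For large $\nu$, Gronwall's inequality keeps ${\cal E}$ below the fixed constant
and makes it tend to zero. The solution therefore reaches $r_1$. Since $k$ is
arbitrary, $U_\nu\to U$. \hfill$\Box$

\medskip
{\it c) Proof of Lemma 5.} Let a dot denote $\partial/\partial\ln\varrho$, and
let all operators refer to $\mathring q$. Substituting Eqs.~(\ref{free}) and
(\ref{uvw}) in Eq.~(\ref{sys}), with $Q_\pm=0$ and $\vartheta=2/r$, gives
\begin{align*}
\dot u&=\frac12N^2\nabla^2u+\frac1\varrho\Big\{-\frac32u^2-\frac{u^3}{2\varrho}
+\frac{N^3}{2}\Big[\frac{|w|^2}{\varrho}
+\Big(\frac14-\frac1\varrho\Big)v^2\Big]\Big\},\\
\dot v&=\varrho^{-1/2}N\dv w+2\varrho^{-1}v+2\varrho^{-3/2}\,w\cdot\nabla u,\\
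\dot w&=\varrho^{-1/2}N\nabla v-\tfrac12w
-\varrho^{-1/2}(1-\varrho^{-1})\,v\nabla u .
\end{align*}
Put ${\cal E}_k=\|(u,v,w)\|^2_{H^k}$ and ${\cal D}_k=\|\nabla u\|_{H^k}$. Suppose
that the $C^2$ norm of $(u,v,w)$ is at most $\frac12$, so that
$\frac12\le N\le\frac32$. We estimate as in {\it b)}, using
$\nabla N=\nabla u/\varrho$ and the Moser product and commutator inequalities.
The Laplacian and the term $-w/2$ have favorable signs. Every other contribution
carries a factor $\varrho^{-1/2}$ or smaller. Hence
\[
\dot{\cal E}_k\le-c_0{\cal D}_k^2
+C_k\varrho^{-1/2}\big({\cal E}_k+{\cal E}_k^{1/2}{\cal D}_k\big)
\le C_k'\,\varrho^{-1/2}{\cal E}_k .
\]
Here the norms are defined by Lie derivatives along the rotation generators.
These commute with $\nabla^2$, $\nabla$ and $\dv$, so no curvature terms appear.

The factor $\varrho^{-1/2}$ is integrable in $\ln\varrho$, so ${\cal E}_k$ is
bounded by a constant times its initial value. For $k=4$ and small $\epsilon$,
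this improves the assumed $C^2$ bound. The solution is therefore global, and all
the ${\cal E}_k$ are bounded. The equations then bound all derivatives with
respect to $\ln\varrho$, and Eq.~(\ref{uvw}) gives the stated fall-off. The
spheres are untrapped because $H=2/(rN)\ge4/(3r)$ and $|p|\le1/(2r)$.

For the metric $N^2dr^2+r^2\mathring q$, the ADM energy is
\[
E=\lim_{r\to\infty}\tfrac12r\langle N^2-1\rangle
=r_*\lim_{\varrho\to\infty}\langle u\rangle .
\]
Averaging the first equation and integrating by parts gives
$|\langle\dot u\rangle|\le C\epsilon^2/\varrho$, which proves the first estimate
in Eq.~(\ref{EP}). The integrand of the ADM momentum is
$(K_{ij}-K\gamma_{ij})s^j=ps_i-\omega_i$, so
$|P|\le Cr_*\sup_\varrho\|(v,w)\|_{L^2}$. The last two equations are linear and
homogeneous in $(v,w)$. Their $L^2$ estimate gives
$\|(v,w)\|_{L^2}\le C\|(v_*,w_*)\|_{L^2}$, which proves the second estimate.
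\hfill$\Box$

\end{document}
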